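\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\frob}{Frob}
\DeclareMathOperator{\gl}{GL}

\title{A short proof of the Black Box theorem\\ for $2$-adic Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arg\'aez-Garc\'ia and Cremona showed that much of the structure of a
$2$-dimensional $2$-adic Galois representation $\rho$ can be read from its
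Frobenius polynomials at a few primes chosen in advance. We give a short proof
of their theorem, valid for the same sets of primes. One clause, which recovers
$\rho$ modulo $2^{k+1}$ when $\rho$ is trivial modulo $2^k$, is false as stated
there. We prove it in a corrected form and find the exact $2$-adic precision
that it requires.
\end{abstract}

\section{Introduction}

Throughout, $K$ is a number field, $S$ is a finite set of primes of $K$, and $G$
is the Galois group of the maximal extension of $K$ unramified outside $S$
(infinite places may ramify). A \emph{representation} is a continuous
homomorphism $\rho\colon G\to\gl_2(\Q_2)$. We write $F_\sigma(t)$ for the
characteristic polynomial of $\rho(\sigma)$, and $F_\p=F_{\frob\p}$ for
$\p\notin S$. The method of Faltings, Serre and Livn\'e \cite{Livne} compares
two representations by means of finitely many $F_\p$. Arg\'aez-Garc\'ia and
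Cremona \cite{AC} asked what such data reveal about a single representation,
viewed as a ``Black Box'' which returns $F_\p$ on request. They sought to find:
\begin{itemize}
\item its determinant and its residual representation;
\item the powers of $2$ modulo which it is trivial on some stable lattice, and
its reduction modulo the next power;
\item whether its semisimplification is trivial.
\end{itemize}

After fixing notation in Section~\ref{sec:background}, we choose the test primes
and treat the determinant in Section~\ref{sec:test}, and the residual
representation in Section~\ref{sec:residual}.
Sections~\ref{sec:trivial}--\ref{sec:ss} deal with the residually reducible case
and complete the proof of Theorem~\ref{thm:main}. The last two sections concern
only the correction: Section~\ref{sec:dual} proves Theorem~\ref{thm:sharp}, and
Section~\ref{sec:examples} gives counterexamples.

A \emph{form} of $\rho$ is a conjugate with values in $\gl_2(\Z_2)$, and two
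forms of one representation are \emph{isogenous}. We write $\rhobar$ for the
reduction of a form modulo $2$, and $\rho^\vee$ for the dual (inverse transpose).

\begin{theorem}\label{thm:main}
There are finite sets $T_0,T_1,T_2$ of primes outside $S$, depending on $K$ and
$S$ alone, such that every representation $\rho$ has the following properties.
\begin{enumerate}
\item The residues $F_\p(1)\bmod 2$, $\p\in T_0$, decide whether $\rhobar$ is
reducible, and determine its splitting field if it is not.
\item The values $F_\p(0)$, $\p\in T_1$, determine $\det\rho$.
\item Suppose that $\rhobar$ is reducible, and let $k\ge1$.
\begin{itemize}
\item[(a)] Some form of $\rho$ is trivial modulo $2^k$ if and only if
$F_\p(0)\equiv1\pmod{2^k}$ and $F_\p(1)\equiv0\pmod{2^{2k}}$ for all $\p\in T_2$.
\item[(b)] If $\rho$ is trivial modulo $2^k$, then $\rho\bmod2^{k+1}$ is
determined up to isogeny and duality by $F_\p(0)\bmod2^{k+2}$ and
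$F_\p(1)\bmod2^{2k+2}$, $\p\in T_2$.
\item[(c)] The semisimplification of $\rho$ is trivial if and only if
$F_\p(t)=(t-1)^2$ for all $\p\in T_2$.
\end{itemize}
\end{enumerate}
\end{theorem}

Here ``determined up to isogeny'' means that $\rho$ has a form $\rho_0$, trivial
modulo $2^k$, such that every $\rho'$ which is trivial modulo $2^k$ and has the
same data has a form congruent to $\rho_0$ modulo $2^{k+1}$. The words ``and
duality'' allow $\rho_0^\vee$ in place of $\rho_0$. More primes and more
precision remove this last ambiguity.

\begin{theorem}\label{thm:sharp}
The set $T_2$ can be chosen so that in addition, for every $k\ge1$ and every
$\rho$ trivial modulo $2^k$, the polynomials $F_\p(t)\bmod2^{3k+2}$, $\p\in T_2$,
determine $\rho\bmod2^{k+1}$ up to isogeny. For no $k$ can the exponent $3k+2$ be
lowered in general.
\end{theorem}

\subsubsection*{Remarks on the statement}
Parts 1, 2, 3(a) and 3(c) contain all the assertions of \cite[Theorem~1.1]{AC}
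but one. In particular, the test there for residual triviality is 3(a) with
$k=1$, since $F_\p(0)$ is odd.

The remaining assertion is that $\rho\bmod2^{k+1}$ is uniquely determined by the
values $F_\p(1)\bmod2^{2k+1}$. \emph{In general this is false, however $T_2$ is
chosen}; part 3(b) and Theorem~\ref{thm:sharp} replace it. Our examples show that
the determinant, the isogeny, the extra digit of $F_\p(1)$ and the dual are each
needed in 3(b). The first three do appear in the argument of \cite[\S6]{AC}. The
fourth is missed in \cite[\S6.4]{AC}, where two diagonal characters are exchanged
independently of a permutation of three other characters. Conjugation cannot
always achieve this.

\subsubsection*{Remarks on the proof and earlier work}
From \cite{AC} we take the linear and quadratic test sets, the observation that
$F_\sigma(1)$ reveals a product of two characters, and the three characters
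permuted by $\gl_2(\F_2)$. That paper solves for the characters in coordinates,
through a series of cases. We instead compare two representations with the same
data, and count eigenvectors (Lemma~\ref{lem:count}). This removes the rank
computations, the division into cases by determinant, and the modified test
functions. We also need no density calculations and no facts about the
Bruhat--Tits tree. The only arithmetic used for Theorem~\ref{thm:main} is
Hermite's finiteness theorem and the \v Cebotarev density theorem. We do not
revisit the algorithms of \cite{AC}.

The change of lattice in Section~\ref{sec:trivial} is in the spirit of Katz
\cite{Katz}, who assumes a congruence for $F_\sigma(1)$ on the whole group; see
\cite{OW} for a generalisation. A comparison criterion which includes 3(c) for
residually trivial $\rho$ is given in \cite[\S3.1]{Dih}. Elementwise conjugacy,
as in Lemma~\ref{lem:count}, is studied for subgroups of $\gl_2(\Z/p^2\Z)$ in
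\cite{Kim}. That transposition is detected only by traces of triple products goes
back to Vogt and Fricke; see \cite{Flo}. Lemma~\ref{lem:livne} is a congruence
version of a weak form of Livn\'e's theorem \cite{Livne} (see \cite{FS} for later
developments), and the functional equation in its proof occurs in Chenevier's
work \cite{Che} on deformations in characteristic $2$. The last step of
Section~\ref{sec:dual} is Wiles's method \cite{Wiles} of recovering matrix
entries from traces. None of these results is assumed below.

\section{Background on integral forms}\label{sec:background}

Since $G$ is compact, every representation has a form, and from now on $\rho$
denotes one. We may change basis by $\gl_2(\Z_2)$, which maps onto $\gl_2(\F_2)$.
The matrix units are written $E_{ij}$, and primed symbols refer to a second
representation $\rho'$.

If $\rho=I+2^k\mu$ with $k\ge0$ and $\mu\colon G\to M_2(\Z_2)$, then
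\begin{gather}
\mu(\sigma\tau)=\mu(\sigma)+\mu(\tau)+2^k\mu(\sigma)\mu(\tau),\label{eq:mult}\\
F_\sigma(1)=2^{2k}\det\mu(\sigma),\qquad
F_\sigma(0)-F_\sigma(1)=1+2^k\tr\mu(\sigma).\label{eq:F}
\end{gather}
Put $m=\mu\bmod2$. For $k\ge1$ the map $m$ is \emph{additive}, that is, a
continuous homomorphism to an additive group. It carries the same information as
$\rho\bmod2^{k+1}$, and replacing $\rho$ by $\rho^\vee$ replaces $m$ by its
transpose $m^\T$.

If the lower left entry of $\mu$ is always even, then conjugation by
$\left(\begin{smallmatrix}0&1\\2&0\end{smallmatrix}\right)$ gives an isogenous
form, still trivial modulo $2^k$. We call it the \emph{flip}; its effect on $\mu$
is
\[
\begin{pmatrix}a&b\\2c&d\end{pmatrix}\longmapsto
\begin{pmatrix}d&c\\2b&a\end{pmatrix}.
\]

\section{Test sets and characters}\label{sec:test}

\begin{definition}
Let $W$ be a vector space of continuous class functions $G\to\F_2$, and $T$ a set
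of primes outside $S$. We say that $f\in W$ \emph{vanishes on $T$} if
$f(\frob\p)=0$ for all $\p\in T$. We call $T$ a \emph{test set} for $W$ if only
$f=0$ does so.
\end{definition}

\begin{lemma}\label{lem:test}
If $W$ has finite dimension, it has a test set of $\dim W$ primes.
\end{lemma}
\begin{proof}
Start with $T=\emptyset$. While some $f\ne0$ vanishes on $T$, the \v Cebotarev
theorem gives $\p\notin S$ with $f(\frob\p)\neq0$. Adding $\p$ to $T$ lowers by
one the dimension of the subspace vanishing on $T$.
\end{proof}

By Hermite's theorem there are only finitely many continuous homomorphisms from
$G$ to a given finite group. Hence the following spaces are finite:
\begin{itemize}
\item $W_0$, spanned by the traces of the continuous homomorphisms
$G\to\gl_2(\F_2)$;
\item $W_1$, the space of additive maps $G\to\F_2$, of dimension $r$ say;
\item $W_2$, spanned by the products $\alpha\beta$ with $\alpha,\beta\in W_1$.
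\end{itemize}
Note that $W_1\subseteq W_2$, since $\alpha^2=\alpha$, and that
$\dim W_2=r(r+1)/2$. \emph{We let $T_i$ be any finite test set for $W_i$.} The
linearly and quadratically independent sets of \cite{AC} are the minimal test
sets for $W_1$ and $W_2$. Of $T_0$ we use only that distinct traces differ on it,
which is also true of the distinguishing sets of \cite{AC}.

\begin{lemma}\label{lem:product}
If $\alpha,\beta$ are homomorphisms from a group to $\F_2$ and $\alpha\beta=0$,
then $\alpha=0$ or $\beta=0$.
\end{lemma}
\begin{proof}
If $\alpha(\sigma)=\beta(\tau)=1$, then $\alpha\beta$ is non-zero at one of
$\sigma,\tau,\sigma\tau$.
\end{proof}

Part 2 of Theorem~\ref{thm:main} follows from the next result, applied for all $n$.

\begin{proposition}\label{prop:det}
If two continuous characters $\chi,\chi'\colon G\to\Z_2^*$ agree modulo $2^n$ on
$T_1$, then they agree modulo $2^n$ on $G$.
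\end{proposition}
\begin{proof}
Otherwise the image of $\chi'/\chi$ in $(\Z/2^n\Z)^*$ is a non-trivial $2$-group.
A quotient of order $2$ gives a non-zero element of $W_1$ vanishing on $T_1$.
\end{proof}

\section{Recovering the residual representation}\label{sec:residual}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
Since $\det\rho$ is odd, $F_\sigma(1)\equiv\tr\rho(\sigma)\pmod2$. The data
therefore determine $\tr\rhobar\in W_0$, and hence the set
$X=\{\sigma\in G:\tr\rhobar(\sigma)=1\}$.

The group $\gl_2(\F_2)$ acts as $S_3$ on the three lines in $\F_2^2$, and its
elements of trace $1$ are the two $3$-cycles $\omega,\omega^2$. So $\rhobar$ is
reducible if and only if $X$ is empty. Otherwise
$\rhobar(X)=\{\omega,\omega^2\}$. Only the identity preserves this pair under left
multiplication, so $\ker\rhobar=\{\sigma:\sigma X=X\}$.
\end{proof}

In particular, residual reducibility does not depend on the form.

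\section{Triviality modulo a power of $2$}\label{sec:trivial}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 3(a)]
The congruences are necessary by \eqref{eq:F}. Assume that they hold, and that
$\rho=I+2^j\mu$ with $0\le j<k$. It suffices to find a form which is trivial
modulo $2^{j+1}$. By \eqref{eq:F}, on $T_2$ we have $\tr\mu\equiv0\pmod2$ and
$\det\mu\equiv0\pmod4$.

We claim that in a suitable basis
\[
\mu=\begin{pmatrix}2a&b\\2c&2d\end{pmatrix},\qquad a,b,c,d\colon G\to\Z_2 .
\]
For $j=0$ this is the reducibility of $\rhobar$. For $j\ge1$ the functions
$\tr m$ and $\det m$ lie in $W_2$ and vanish on $T_2$, so every $m(\sigma)$ is
nilpotent. If $m\ne0$, choose a basis in which some $m(\sigma)$ is $E_{12}$. For
all $\tau$ we then have $\det(m(\tau)+E_{12})=\det m(\sigma\tau)=0=\det m(\tau)$.
Hence $m(\tau)$ is upper triangular as well as nilpotent, which proves the claim.

By \eqref{eq:mult}, $b$ and $c$ are additive modulo $2$. As $\det\mu=4ad-2bc$, the
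element $bc\bmod2$ of $W_2$ vanishes on $T_2$, so it is zero. By
Lemma~\ref{lem:product}, $b$ or $c$ is always even. Thus $\mu$ or its flip is
divisible by $2$.
\end{proof}

\section{The reduction modulo $2^{k+1}$}\label{sec:next}

In the next two lemmas $m,m'\colon G\to M_2(\F_2)$ are any additive maps. We call
$m$ \emph{triangular} if it takes upper triangular values in some basis. This
holds for $m$ if and only if it holds for $m^\T$.

\begin{lemma}\label{lem:count}
If $m'(\sigma)$ is conjugate to $m(\sigma)$ for each $\sigma$, then $m'$ is
conjugate to $m$ or to $m^\T$.
\end{lemma}
\begin{proof}
For each of the three non-zero $v\in\F_2^2$ put
$\lambda_v(\sigma)=\det(v,m(\sigma)v)$. This is additive in $\sigma$, and is zero
exactly when $v$ is an eigenvector of $m(\sigma)$. Conjugate matrices have equally
many eigenvectors, so
\[
\sum_v(-1)^{\lambda_v}=\sum_v(-1)^{\lambda'_v}.
\]
By linear independence of characters, the $\lambda'_v$ are a permutation of the
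$\lambda_v$. Since $\gl_2(\F_2)$ realises every permutation of the $v$, we may
conjugate $m'$ so that $\lambda'_v=\lambda_v$ for all $v$. Then every $v$ is an
eigenvector of $m'-m$, so $m'=m+uI$ with $u\in W_1$. Comparing determinants gives
$u(u+\tr m)=0$, whence $u=0$ or $u=\tr m$ by Lemma~\ref{lem:product}. Finally,
$m+(\tr m)I$ is the conjugate of $m^\T$ by $E_{12}+E_{21}$.
\end{proof}

The last sentence also shows that $m^\T$ is conjugate to $m$ when $\tr m=0$. To
apply the lemma, recall that two $2\times2$ matrices with the same characteristic
polynomial are conjugate unless exactly one of them is scalar.

\begin{lemma}\label{lem:irred}
If $m$ and $m'$ have the same trace and determinant, and $m$ is not triangular,
then $m'$ is conjugate to $m$ or to $m^\T$.
\end{lemma}
\begin{proof}
Suppose that $m'(\sigma)=\varepsilon I$ but $m(\sigma)$ is not scalar. In a
suitable basis $m(\sigma)=\varepsilon I+E_{12}$, and then for all $\tau$
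\[
\det(m(\tau)+E_{12})=\det(m(\sigma\tau)+\varepsilon I)
=\det(m'(\sigma\tau)+\varepsilon I)=\det m'(\tau)=\det m(\tau).
\]
This makes $m$ triangular. Hence $m(\sigma)$ is scalar whenever $m'(\sigma)$ is.

If $m'$ is not triangular, the converse holds by symmetry, and
Lemma~\ref{lem:count} finishes the proof. If $m'$ were triangular, we could
replace it by its diagonal part, which is scalar wherever its trace is zero. The
converse would again hold, and Lemma~\ref{lem:count} would make $m$
diagonalisable, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 3(b)]
Let $\rho=I+2^k\mu$ and $\rho'=I+2^k\mu'$ have the same data. By \eqref{eq:F},
\begin{equation}\label{eq:mod4}
\tr\mu'\equiv\tr\mu,\qquad\det\mu'\equiv\det\mu\pmod4\qquad\text{on }T_2.
\end{equation}
The traces and determinants of $m$ and $m'$ lie in $W_2$, so they agree on all of
$G$. If $m$ is not triangular, we are done by Lemma~\ref{lem:irred}. Otherwise
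the same lemma shows that $m'$ is triangular too, and we may write
\[
\mu=\begin{pmatrix}a&b\\2c&d\end{pmatrix},\qquad
\mu'=\begin{pmatrix}a'&b'\\2c'&d'\end{pmatrix}.
\]
Modulo $2$ all eight letters are additive, being entries of $m$, $m'$ or their
flips. Let $H=\ker(\tr m)$. Flipping $\rho$ if necessary, we assume that $b$ is
even on $H$ if $c$ is. This is our form $\rho_0$. Now $m(\sigma)$ is scalar
exactly when $\sigma\in H$ and $b(\sigma)$ is even, and likewise for $m'$. So by
Lemma~\ref{lem:count} it suffices to arrange that $b'\equiv b\pmod2$ on $H$.

Since $a'$ is an eigenvalue of $m$ at every point, $(a'-a)(a'-d)\equiv0\pmod2$.
By Lemma~\ref{lem:product}, after a possible flip of $\rho'$ we have $a'=a+2u$ and
$d'=d+2w$ with $u,w\colon G\to\Z_2$. By \eqref{eq:mult},
\[
a(\sigma\tau)\equiv a(\sigma)+a(\tau)+2^ka(\sigma)a(\tau)\pmod4,
\]
and the same holds for $a',d,d'$. Subtracting shows that $u$ and $w$ are additive
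modulo $2$. Hence, modulo $2$, the functions
\[
\tfrac12(\tr\mu'-\tr\mu)=u+w,\qquad
\tfrac12(\det\mu'-\det\mu)\equiv ud+wa+bc+b'c'
\]
lie in $W_2$, and by \eqref{eq:mod4} both are zero. On $H$ we have $a\equiv d$,
so $b'c'\equiv bc\pmod2$ there.

In particular $b'c'$ is even on the subgroup of $H$ where $b$ is even. By
Lemma~\ref{lem:product}, after another possible flip, $b'$ is even on this
subgroup, whose index in $H$ is at most $2$. So on $H$ either $b'\equiv b$ or
$b'\equiv0$. In the second case $bc\equiv0$ on $H$, so $b\equiv0$ on $H$ by
Lemma~\ref{lem:product} and our choice of $\rho_0$. In both cases $b'\equiv b$ on
$H$.
\end{proof}

The proof gives more in two cases. If $m$ is not triangular, no isogeny is needed,
and $F_\p(0)\bmod2^{k+1}$ and $F_\p(1)\bmod2^{2k+1}$ suffice. If
$\det\rho\equiv1\pmod{2^{k+1}}$, then $\tr m=0$ and no dual is needed.

\section{Recognising a trivial semisimplification}\label{sec:ss}

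\begin{proof}[Proof of Theorem~\ref{thm:main}, part 3(c)]
The condition is clearly necessary. If it holds, then by 3(a) there is for every
$k$ a form which is trivial modulo $2^k$. Hence $F_\sigma(t)=(t-1)^2$ for all
$\sigma\in G$. If some $\rho(\sigma)\ne I$, choose a basis of $\Q_2^2$ in which
$\rho(\sigma)=I+E_{12}$. The lower left entry of any $\rho(\tau)$ is then
$\tr\rho(\sigma\tau)-\tr\rho(\tau)=0$. So $\rho$ is upper triangular with diagonal
entries $1$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Removing the dual}\label{sec:dual}

Let $G^2$ be the closed subgroup generated by squares, which has index $2^r$. Let
$W_3\supseteq W_2$ be the space of all functions $G/G^2\to\F_2$. In this section
we take $T_2$ to be a test set for $W_3$; by Lemma~\ref{lem:test}, $2^r$ primes
suffice.

\begin{lemma}\label{lem:livne}
If $\rho,\rho'$ are residually reducible and $F_\p\equiv F'_\p\pmod{2^N}$ for all
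$\p\in T_2$, then $F_\sigma\equiv F'_\sigma\pmod{2^N}$ for all $\sigma\in G$.
\end{lemma}
\begin{proof}
The determinants agree modulo $2^N$ by Proposition~\ref{prop:det}. Suppose that
$\tr\rho'-\tr\rho=2^nf$, with $f$ integral and $n<N$. By Cayley--Hamilton,
\[
\tr\rho(\sigma^2\tau)=\tr\rho(\sigma)\tr\rho(\sigma\tau)-\det\rho(\sigma)\tr\rho(\tau).
\]
Subtract this from the same identity for $\rho'$ and divide by $2^n$. All traces
are even and all determinants odd, so $f(\sigma^2\tau)\equiv f(\tau)\pmod2$. Thus
$f\bmod2$ lies in $W_3$. It vanishes on $T_2$, so $f$ is even, and we conclude by
induction on $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\rho=I+2^k\mu$ and $\rho'=I+2^k\mu'$ have the same data. By
Lemma~\ref{lem:livne} with $N=3k+2$, the characteristic polynomials of
$\mu(\sigma)$ and $\mu'(\sigma)$ agree modulo $4$, and so do the traces of
corresponding products of at most three such matrices.

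Suppose first that no $m(\sigma)$ has characteristic polynomial $t^2+t$. If
$\tr m=0$, then 3(b) already suffices. Otherwise $G$ is generated by the $\sigma$
with $\tr m(\sigma)=1$. For these, $m(\sigma)$ is one of
$\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$. So $m=m^\T$ and $m$
is not triangular, and again 3(b) suffices.

Now let $m(\sigma_0)$ have characteristic polynomial $t^2+t$. By Hensel's lemma we
may choose bases in which $\mu(\sigma_0)$ and $\mu'(\sigma_0)$ are diagonal and
congruent modulo $4$. Then $E_{11}=x\mu(\sigma_0)+yI$ for some $x,y\in\Z_2$. Write
$\mu=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. Comparing the
traces of $\mu(\sigma)$, $E_{11}\mu(\sigma)$ and $E_{11}\mu(\sigma)\mu(\tau)$ with
their primed versions gives
\[
a\equiv a',\qquad d\equiv d',\qquad
b(\sigma)c(\tau)\equiv b'(\sigma)c'(\tau)\pmod4\quad\text{for all }\sigma,\tau.
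\]
Diagonal conjugation lets us move powers of $2$ between $b$ and $c$, and between
$b'$ and $c'$. If all the products are divisible by $4$, we make $b,c,b',c'$ even.
Otherwise let $s\in\{0,1\}$ be the least valuation of the products, and make each
of $b,\ c/2^s,\ b',\ c'/2^s$ integral and not always even. The set of
$(\sigma,\tau)$ with $b(\sigma)c(\tau)/2^s$ odd is then a non-empty Cartesian
product, so it determines $b$ and $c/2^s$ modulo $2$. In both cases $m=m'$, and
the form of $\rho$ was chosen independently of $\rho'$.

Example~\ref{ex:dual} shows that the exponent is optimal.
\end{proof}

\section{Examples}\label{sec:examples}

Take $K=\Q(\zeta_8)$, and let $S$ consist of its unique prime above $2$. The
maximal pro-$2$ quotient of $G$ is known to be free on three generators
$x_1,x_2,x_3$. Indeed, $K$ has class number $1$ and unit rank $1$, so
$\dim H^1(G,\F_2)=3$. Tate's formula
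$\sum_{i=0}^2(-1)^i\dim H^i(G,\F_2)=-[K:\Q]/2$ for this totally imaginary field
then gives $H^2(G,\F_2)=0$, which implies freeness \cite[Chapters III, VIII]{NSW}.

Fix $k\ge1$. Any triple $(M_1,M_2,M_3)$ in $M_2(\Z_2)$ thus defines a
representation with $\rho(x_i)=I+2^kM_i$, which is trivial modulo $2^k$. The
congruences below hold on all of $G$, so no choice of test primes avoids them.
Each example contradicts the clause of \cite[Theorem~1.1]{AC} discussed in the
introduction.

\begin{example}[The determinant]
For $(E_{11},0,0)$ we have $F_\sigma(1)=0$ for all $\sigma$, as for the trivial
representation. But $\det\rho$ is non-trivial modulo $2^{k+1}$.
\end{example}

\begin{example}[The isogeny]
For $(0,E_{12},0)$ we have $F_\sigma(t)=(t-1)^2$ for all $\sigma$. But this form
is non-trivial modulo $2^{k+1}$.
\end{example}

\begin{example}[The extra digit]
For $(0,E_{12},2E_{21})$ we have $\det\rho=1$ and $\det m=0$, so
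$F_\sigma(1)\equiv0\pmod{2^{2k+1}}$ for all $\sigma$. But
$F_{x_2x_3}(1)=-2^{2k+1}$, so by \eqref{eq:F} no form of $\rho$ is trivial modulo
$2^{k+1}$.
\end{example}

\begin{example}[The dual]\label{ex:dual}
Let $\rho$ come from $(M_1,M_2,M_3)=(E_{11},E_{12},2E_{21})$, and $\rho'$ from the
transposed triple. Then $\det\rho=\det\rho'$. Words in the $x_i$ with positive
exponents are dense in the free pro-$2$ group, and the trace of $\rho$ at such a
word is a sum of terms $2^{kj}\tr(M_{i_1}\cdots M_{i_j})$. Passing to $\rho'$ has
the effect of reversing each product. This leaves its trace unchanged if $j\le2$.
It leaves the parity unchanged for every $j$, because the $M_i$ are upper
triangular modulo $2$. Hence
\[
F_\sigma\equiv F'_\sigma\pmod{2^{3k+1}}\qquad\text{for all }\sigma\in G.
\]

Suppose that $\rho$ and $\rho'$ had forms which were trivial modulo $2^k$ and
congruent modulo $2^{k+1}$. Their triples $(N_i)$ and $(N_i')$ would be congruent
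modulo $2$, and conjugate over $\Q_2$ to $(M_i)$ and $(M_i^\T)$ respectively. Then
\[
N_2=N_1N_2\equiv N_1'N_2'=0,\qquad
N_3\equiv N_3'=N_1'N_3'\equiv N_1N_3=0\pmod2,
\]
which contradicts $\tr(N_2N_3)=2$. So the exponent in Theorem~\ref{thm:sharp} is
optimal. Since $3k+1\ge2k+2$, the dual cannot be omitted from
Theorem~\ref{thm:main}, part 3(b).
\end{example}

\end{document}
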